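\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RdN}{\mathbb{R}^{d\times N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Very weak solutions: a short proof]{A short proof of the existence of
very weak solutions to systems of $p$-Laplacian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek and Schwarzacher proved that monotone elliptic systems with
$p$-growth on bounded Lipschitz domains are solvable in $W^{1,q}_0$ for $q$
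slightly below $p$, with a weighted $L^p$ bound on the gradient. We give an
elementary proof of this theorem. The test functions are compositions with
explicit Lipschitz maps, and the absorption argument behind the a priori
estimate also identifies the nonlinear limit. No Whitney covering, biting lemma
or div--curl lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded Lipschitz domain $\Omega\subset\R^d$ we consider the Dirichlet
problem
\begin{equation}\label{EQ}
\Div S(\cdot,\nabla u)=\Div |f|^{p-2}f\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
for $u:\Omega\to\R^N$. Here $1<p<\infty$, and $S:\Omega\times\RdN\to\RdN$ is a
Carath\'eodory function such that
\begin{align}
S(x,\xi)\cdot\xi&\ge C_1|\xi|^p-C_3,\label{A1}\\
|S(x,\xi)|&\le C_2|\xi|^{p-1}+C_3^{1/p'},\label{A2}\\
(S(x,\xi)-S(x,\zeta))\cdot(\xi-\zeta)&\ge0\label{A3}
\end{align}
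for almost every $x$ and all $\xi,\zeta$, where $C_1,C_2>0$ and $C_3\ge0$.
Letting $|\xi|\to\infty$ shows that $C_1\le C_2$. The choice
$S(x,\xi)=|\xi|^{p-2}\xi$ gives the $p$-Laplace system.

For $f\in L^p$ the problem is solved by the theory of monotone operators. For
$f\in L^q$ with $q<p$ a solution is no longer an admissible test function, and
that theory does not apply. Nevertheless the following holds.

\begin{theorem}[Bul\'{\i}\v{c}ek and Schwarzacher {\cite[Theorem 1.1]{BS}}]\label{T1}
Assume \eqref{A1}--\eqref{A3}. There is $\eps_0>0$, depending only on
$C_2/C_1$, $d$, $p$ and $\Omega$, such that for every $q\in[p-\eps_0,p]$ and
every $f\in L^q(\Omega;\RdN)$ problem \eqref{EQ} has a distributional solution
$u\in W^{1,q}_0(\Omega;\R^N)$ with
\begin{equation}\label{est1}
\int_\Omega|\nabla u|^q\dd x\le c\int_\Omega|f|^q\dd x+c\,(C_3+1).
\end{equation}
The constant $c$ depends only on $C_1,d,p,q$ and $\Omega$.
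\end{theorem}

Estimates below the natural exponent go back to Iwaniec \cite{I}, Iwaniec and
Sbordone \cite{IS} and Lewis \cite{Le}. Existence for data in the grand Lebesgue
space $L^{p)}$ was shown in \cite{GIS}. The difficulty with $L^q$ data is that
\eqref{est1} does not put $S(\cdot,\nabla u)$ and $\nabla u$ in duality, as
Minty's method requires. Bul\'{\i}\v{c}ek, Diening and Schwarzacher \cite{BDS}
restored the duality for $p=2$ by a weight built from the maximal function $Mf$.
Accordingly, Theorem~\ref{T1} is obtained in \cite{BS} in the following sharper
form, which we prove as well.

\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{T2}
The solution in Theorem~\ref{T1} can be chosen so that also
\begin{equation}\label{est2}
\int_\Omega|\nabla u|^p\,\bigl(M(|f|+1)\bigr)^{q-p}\dd x
\le c\int_\Omega|f|^q\dd x+c\,(C_3+1).
\end{equation}
\end{theorem}

Our argument gives $\eps_0=c(d,p,\Omega)\,C_1/C_2$.\footnote{Two comments on the
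wording of Theorem 1.2 in the arXiv version of \cite{BS}. Monotonicity is not
repeated in that statement, but it is a standing assumption and is used in the
proof. Also, $\eps_0$ is said there to depend on $C_2^{p'}/C_1$. This quotient
can be given any positive value by multiplying the system by a constant, so it
presupposes a normalization. With $C_2\ge1$, our $\eps_0$ is at least
$c\,C_1/C_2^{p'}$.} The variant for unbounded domains,
\cite[Corollary 1.3]{BS}, is not treated here.

The proof in \cite{BS} has two main tools. The a priori estimate uses a relative
truncation, constructed from a Whitney covering and controlled by Poincar\'e
inequalities on the cubes. The limit of the approximations is identified by the
weighted biting div--curl lemma \cite[Theorem 2.6]{BDS}, which in turn rests on
Chacon's biting lemma and on a Lipschitz approximation in Muckenhoupt weighted
spaces. Both tools reappear in the extension \cite{AM}; see also \cite{MS} for
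non-Newtonian fluids.

We use neither of them. We test with functions $v\circ\Phi$, where $\Phi$ is an
explicit Lipschitz map fixing a sublevel set of the maximal function. Averaging
over these maps gives, for the weight $\omega$ in \eqref{est2} and every
divergence-free field $H$,
\[
\int_\Omega H\cdot(\nabla v+R\nabla v)\,\omega\dd x=0 .
\]
Here $R$ is a linear operator of norm $O(p-q)$ on $L^p_\omega$, so the a priori
estimate follows by absorption. The main new observation is that $R$ also turns
weak convergence into convergence in measure. Along a sequence of approximate
solutions only concentrations can then contribute to the error term, and these
are absorbed in the same way. This yields convergence of the weighted energies
on the whole of $\Omega$, and the ordinary Minty argument finishes the proof.

Several ingredients are borrowed. From \cite{BS} we take the weight, the idea of
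modifying the test function where the maximal function of the datum exceeds
$\lambda$, and the use of the Coifman--Rochberg estimate \cite{CR} to bound the
error. In particular, \eqref{schur} below is a continuous counterpart of an
estimate in \cite[Section 4]{BS}. Integration against $\lambda^{-1-\eps}$ goes
back to \cite{Le}, and the displayed identity is in the spirit of the stability
of the Hodge decomposition \cite{I,IS}. The average of our compositions is a
mollifier with variable step \cite{Bu,HPR}, a device used for truncation in
\cite{Mu}. Shifting a mollifier outwards to preserve zero boundary values is also
known \cite{EG,BDG}.

Section~\ref{s2} fixes the notation and states the two classical theorems we rely
on. The maps $\Phi$ are constructed in Section~\ref{s3}. Section~\ref{s4}
contains the operator $R$ and the a priori estimate, and Section~\ref{s5} the
passage to the limit.

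\section{Preliminary}\label{s2}

Functions on $\Omega$ are extended by zero. We write
$(\nabla v)_{ij}=\partial_iv_j$ and suppress the variable $x$ in $S$. Unless
other dependencies are indicated, $c$ depends only on $d$, $p$ and $\Omega$. The
maximal function is
\[
Mh(x):=\sup_{B\ni x}\fint_B|h|\dd y,
\]
with the supremum over open balls; cubes would give a comparable function. It is
lower semicontinuous. Apart from basic measure theory and functional analysis we
use two results.
\begin{itemize}[leftmargin=2em]
\item The Hardy--Littlewood theorem \cite[Chapter I]{St}:
$|\{Mh>t\}|\le c(d)\,t^{-1}\|h\|_{L^1}$ for $t>0$, and
$\|Mh\|_{L^s}\le c(d,s)\|h\|_{L^s}$ for $s>1$.
\item The Browder--Minty theorem \cite[Chapter 2]{Li}: under
\eqref{A1}--\eqref{A3}, for every $F\in L^{p'}(\Omega;\RdN)$ there is
$u\in W^{1,p}_0(\Omega;\R^N)$ with $\Div(S(\nabla u)-F)=0$ in $\Omega$.
\end{itemize}
For $q=p$, Theorems~\ref{T1} and~\ref{T2} follow from the second result by testing
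with $u$. From now on we therefore fix
\[
\gamma:=\min\{1/p,1/p'\},\qquad 0<\eps\le\gamma/2,\qquad q:=p-\eps,
\qquad f\in L^q(\Omega;\RdN).
\]
Note that $q>\max\{1,p-1\}$. We put
\[
h:=(|f|+1)\chi_\Omega,\qquad m:=Mh\in L^q(\R^d),\qquad \omega:=m^{-\eps}.
\]
Almost everywhere in $\Omega$ we have $|f|+1\le m<\infty$, and hence
\begin{equation}\label{weight}
0<\omega\le1,\qquad |f|^p\omega\le|f|^q .
\end{equation}
Let $L^s_\omega$ be the Lebesgue space of the finite measure $\omega\dd x$ on
$\Omega$. Its norm is denoted by $\|\cdot\|_{s,\omega}$, and
$\langle H,G\rangle:=\int_\Omega H\cdot G\,\omega\dd x$. Distinguishing the cases
$t\ge m$ and $t<m$ we see that
\begin{equation}\label{emb}
t^q\le t^p\omega+m^q\qquad\text{for all }t\ge0.
\end{equation}
Thus $L^p_\omega\subset L^q(\Omega)$ and
$L^{p'}_\omega\subset L^{q/(p-1)}(\Omega)$, with continuous embeddings.

We need one more property of $m$. It is due to Coifman and Rochberg \cite{CR},
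and we recall the proof.

\begin{lemma}\label{L:CR}
Let $0\le\alpha<1$. If a ball $B$ contains a point where $m\le\lambda$, then
$\fint_Bm^\alpha\dd x\le c(d,\alpha)\lambda^\alpha$.
\end{lemma}

\begin{proof}
If a ball $B'$ meets $B$, then $B'\subset3B$ or $B\subset3B'$. In the second case
$\fint_{B'}h\dd x\le3^d\lambda$. So for $t\ge3^d\lambda$
\[
|B\cap\{m>t\}|\le|\{M(h\chi_{3B})>t\}|
\le\frac{c(d)}t\int_{3B}h\dd x\le c(d)|B|\frac\lambda t .
\]
For smaller $t$ use the bound $|B|$. Integration against
$\alpha t^{\alpha-1}\dd t$ gives the claim, the case $\alpha=0$ being trivial.
\end{proof}

\section{Relative deformation}\label{s3}

We move each point by an amount proportional to its distance from a given closed
set. An outward drift $\nu$ takes care of the boundary values.

\begin{lemma}\label{L:def}
There are $\kappa>0$ and $\nu\in C_c^\infty(\R^d;\R^d)$, depending only on
$\Omega$, with the following property. Let $E\subset\R^d$ be a closed set that
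meets $\Omega$, let $r:=\dist(\cdot,E)$ and let $|z|\le1$. Then
\[
\Phi(x):=x+\kappa\,r(x)\,(\nu(x)+z),\qquad x\in\Omega,
\]
has an extension to $\R^d$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz and vanishes on $E$;
\item $\Phi(x)\notin\Omega$ whenever $x\notin\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by bounded open sets $U_1,\dots,U_n$ such that, in suitable
orthonormal coordinates, $\Omega\cap U_i$ is the part of $U_i$ strictly below the
graph of an $L$-Lipschitz function. Let $e_i$ be the upward vector of length
$L+1$ in these coordinates. The vertical component of $e_i+z$ is at least $L$,
and its horizontal component has length at most $1$. Hence for $t\ge0$
\begin{equation}\label{step}
y\in U_i\setminus\Omega,\quad y+t(e_i+z)\in U_i
\quad\Longrightarrow\quad y+t(e_i+z)\notin\Omega .
\end{equation}
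Put $U_0:=\Omega$ and $e_0:=0$, and take nonnegative $\eta_i\in C_c^\infty(U_i)$
with $\sum_{i=0}^n\eta_i=1$ on $\overline\Omega$. Define
\[
\nu:=\sum_{i=0}^n\eta_ie_i,\qquad
\Phi(x):=x+\sum_{i=0}^n\kappa\,r(x)\eta_i(x)(e_i+z)\quad(x\in\R^d).
\]
The function $r$ is $1$-Lipschitz, and $r\le\diam U$ on $U:=\bigcup_iU_i$ because
$E$ meets $U$. So each $r\eta_i$ is bounded and Lipschitz with constants depending
only on $\Omega$. This gives (a) for small $\kappa$.

If $x\notin\Omega$, then $\eta_0(x)=0$. Go from $x$ to $\Phi(x)$ by adding the
nonzero summands one at a time. For small $\kappa$ this path is shorter than
$\min_i\dist(\supp\eta_i,\R^d\setminus U_i)$, so it stays in every $U_i$ with
$\eta_i(x)>0$. By \eqref{step} no step ends in $\Omega$, which proves (b).
\end{proof}

Let $\lambda>\lambda_0:=\inf_\Omega m\ge1$. We apply the lemma to the closed set
$E_\lambda:=\{m\le\lambda\}$, denote the resulting functions by $r_\lambda$ and
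$\Phi_{\lambda,z}$, and put $\Omega_\lambda:=\Omega\setminus E_\lambda$. For
$G\in L^1(\Omega;\RdN)$, measurable $a\ge0$ on $\Omega$, and
$x\in\Omega_\lambda$ we define
\begin{align*}
P_\lambda G(x)&:=\fint_{|z|\le1}\nabla\Phi_{\lambda,z}(x)\,
G(\Phi_{\lambda,z}(x))\dd z,\\
A_\lambda a(x)&:=r_\lambda(x)^{-d}\int_{|y-x|\le r_\lambda(x)/2}a(y)\dd y .
\end{align*}
Outside $\Omega_\lambda$ both are set to zero. The first expression makes sense
wherever $r_\lambda$ is differentiable, hence almost everywhere. Both are
measurable in $(x,\lambda)$, since $r_\lambda(x)$ is continuous in $x$ and
monotone in $\lambda$.

For fixed $x\in\Omega_\lambda$ the substitution $y=\Phi_{\lambda,z}(x)$ is affine
in $z$, with Jacobian $(\kappa r_\lambda(x))^d$. By Lemma~\ref{L:def}(a) we have
$|y-x|\le r_\lambda(x)/2$, and $\nabla\Phi_{\lambda,z}(x)$ has operator norm at
most $3/2$. Therefore $P_\lambda G(x)$ is the integral of $G$ against a bounded
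matrix function of $y$, and
\begin{equation}\label{PA}
|P_\lambda G|\le c\,A_\lambda|G| .
\end{equation}

\begin{lemma}\label{L:schur}
For measurable $a,b\ge0$ on $\Omega$ we have
$\|A_\lambda a\|_{L^q}\le c\|a\|_{L^q}$ and
\begin{equation}\label{schur}
\int_\Omega b\,A_\lambda a\dd x
\le c\int_{\Omega_\lambda}\bigl(a^p+b^{p'}\bigr)
\Bigl(\frac\lambda m\Bigr)^{\gamma}\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_\lambda$, and let $k(x,y)$ be the kernel of $A_\lambda$ on
$\Omega\times\Omega$. Where $k(x,y)\ne0$ we have $r(x)/2\le r(y)\le3r(x)/2$.
Hence at such points $x,y\in\Omega_\lambda$, $|x-y|\le r(y)$ and
$k(x,y)\le c\,r(y)^{-d}$. The balls $B(x,2r(x))$ and $B(y,2r(y))$ meet
$E_\lambda$, so Lemma~\ref{L:CR} gives
\begin{equation}\label{rows}
\int_\Omega k(x,y)\,m(y)^\alpha\dd y\le c\lambda^\alpha,\qquad
\int_\Omega k(x,y)\,m(x)^\alpha\dd x\le c\lambda^\alpha
\end{equation}
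for $\alpha\in\{0,1/p,1/p'\}$. Take first $\alpha=0$. The first bound and
H\"older's inequality give $(A_\lambda a)^q\le cA_\lambda(a^q)$, and the second
bound then gives the $L^q$ estimate. Next, by Young's inequality,
\[
b(x)a(y)\le b(x)^{p'}\Bigl(\frac{m(y)}{m(x)}\Bigr)^{1/p}
+a(y)^p\Bigl(\frac{m(x)}{m(y)}\Bigr)^{1/p'} .
\]
Multiply by $k(x,y)$, integrate, and apply \eqref{rows}. As $\lambda/m<1$ on
$\Omega_\lambda$, we obtain \eqref{schur}.
\end{proof}

\section{Uniform a priori estimates}\label{s4}

We now integrate over the levels $\lambda$. Parts (a) and (b) of the next
proposition give the a priori estimate. Part (c) is what allows us to pass to the
limit.

\begin{proposition}\label{P:R}
There are $c_0=c_0(d,p,\Omega)\ge1/\gamma$ and a linear operator $R$ on
$L^p_\omega(\Omega;\RdN)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|RG\|_{p,\omega}\le c_0\eps\|G\|_{p,\omega}$.
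\item If $H\in L^{p'}(\Omega;\RdN)$ and $\Div H=0$ in $\Omega$, then
\[
\langle H,\nabla v+R\nabla v\rangle=0
\qquad\text{for all }v\in W^{1,p}_0(\Omega;\R^N).
\]
\item If $G_k\wto0$ in $L^p_\omega$, then $|RG_k|\wto0$ in $L^p_\omega$. If in
addition $|G_k|\le a_k+g$ with nonnegative $a_k,g\in L^p_\omega$, then
\[
\|RG_k\|_{p,\omega}\le c_0\eps\|a_k\|_{p,\omega}+o(1)
\qquad\text{as }k\to\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be the finite measure $\eps\lambda^{-1-\eps}\dd\lambda$ on
$(\lambda_0,\infty)$. It satisfies
\begin{equation}\label{layer}
\mu(\{\lambda:x\in E_\lambda\})=\omega(x)\qquad\text{for }x\in\Omega.
\end{equation}
With the constant $c$ of \eqref{PA} we define
\[
RG:=\frac1\omega\int P_\lambda G\dd\mu(\lambda),\qquad
Ka:=\frac c\omega\int A_\lambda a\dd\mu(\lambda),
\]
so that $|RG|\le K|G|$.

(a) For $a,b\ge0$, inequality \eqref{schur} and Fubini's theorem give
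\[
\langle b,Ka\rangle
\le c\eps\int_\Omega\frac{a^p+b^{p'}}{m^\gamma}
\int_0^m\lambda^{\gamma-\eps-1}\dd\lambda\dd x
=\frac{c\eps}{\gamma-\eps}
\bigl(\|a\|_{p,\omega}^p+\|b\|_{p',\omega}^{p'}\bigr).
\]
Recall that $\eps\le\gamma/2$. Taking the supremum over $a$ and $b$ of norm one
we find
\begin{equation}\label{K}
\|Ka\|_{p,\omega}\le c_0\eps\|a\|_{p,\omega},
\end{equation}
and we may assume $c_0\ge1/\gamma$. Thus $R$ is well defined and (a) holds.

(b) By (a), $\omega\le1$ and density, it suffices to consider
$v\in C_c^\infty(\Omega;\R^N)$. The function $v\circ\Phi_{\lambda,z}$ is
Lipschitz. It is supported in the closed set
$\Phi_{\lambda,z}^{-1}(\supp v)$, which lies in $\Omega$ by
Lemma~\ref{L:def}(b). Hence
$\int_\Omega H\cdot\nabla(v\circ\Phi_{\lambda,z})\dd x=0$. On $E_\lambda$ we have
$v\circ\Phi_{\lambda,z}=v$, so the gradients agree almost everywhere on this set.
On $\Omega_\lambda$ we use the chain rule. Averaging over $z$ yields
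\[
\int_{\Omega\cap E_\lambda}H\cdot\nabla v\dd x
+\int_\Omega H\cdot P_\lambda\nabla v\dd x=0 .
\]
Integrate with respect to $\mu$ and use \eqref{layer}.

(c) By \eqref{emb}, $G_k\wto0$ in $L^q(\Omega)$. Since $P_\lambda G_k(x)$ is the
integral of $G_k$ against a bounded function independent of $k$, it tends to zero
for almost every $(x,\lambda)$. By \eqref{PA} and Lemma~\ref{L:schur}, the
functions $(x,\lambda)\mapsto P_\lambda G_k(x)$ are bounded in $L^q$ of the finite
measure $\mathrm{d}x\otimes\mu$. As $q>1$, Vitali's theorem gives
\[
\|RG_k\|_{1,\omega}\le\int\!\!\int_\Omega|P_\lambda G_k|\dd x\dd\mu\to0 .
\]
Being bounded in $L^p_\omega$, the sequence $|RG_k|$ therefore converges weakly to
zero in that space. Finally, $|RG_k|\le Ka_k+Kg$ implies
\[
|RG_k|\le Ka_k+\min\{|RG_k|,Kg\}.
\]
The last term tends to zero in measure and is dominated by $Kg\in L^p_\omega$, so
it tends to zero in $L^p_\omega$. It remains to apply \eqref{K} to $a_k$.
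\end{proof}

For the rest of the paper we assume
\begin{equation}\label{eps0}
\eps\le\eps_0:=\frac{C_1}{4c_0C_2}.
\end{equation}
Since $C_1\le C_2$ and $c_0\ge1/\gamma$, this implies $c_0\eps\le1$, as well as
the earlier requirement $\eps\le\gamma/2$.

\begin{corollary}\label{C:apriori}
Let $F\in L^{p'}(\Omega;\RdN)$ with $|F|\le|f|^{p-1}$, and let
$u\in W^{1,p}_0(\Omega;\R^N)$ satisfy $\Div(S(\nabla u)-F)=0$. Then
\[
\int_\Omega|\nabla u|^p\omega\dd x
\le c(C_1,p)\int_\Omega\bigl(|f|^q+C_3\bigr)\dd x .
\]
\end{corollary}

\begin{proof}
Put $X:=\|\nabla u\|_{p,\omega}<\infty$ and
$Y^p:=\int_\Omega(|f|^q+C_3)\dd x$. By \eqref{weight} and \eqref{A2} we have
$\|F\|_{p',\omega}\le Y^{p-1}$ and
$\|S(\nabla u)\|_{p',\omega}\le C_2X^{p-1}+Y^{p-1}$. Now \eqref{A1},
Proposition~\ref{P:R}(a),(b) and \eqref{eps0} give
\begin{align*}
C_1X^p-Y^p\le\langle S(\nabla u),\nabla u\rangle
&=\langle F,\nabla u+R\nabla u\rangle-\langle S(\nabla u),R\nabla u\rangle\\
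&\le3Y^{p-1}X+\tfrac14C_1X^p .
\end{align*}
The claim follows by Young's inequality.
\end{proof}

\section{Existence of a solution}\label{s5}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
\emph{Approximation.} Let $F:=|f|^{p-2}f$ and $F_k:=F\chi_{\{|f|\le k\}}$. By
\eqref{weight}, $F_k\to F$ in $L^{p'}_\omega$. The Browder--Minty theorem provides
$u_k\in W^{1,p}_0(\Omega;\R^N)$ such that $S_k:=S(\nabla u_k)$ satisfies
$\Div(S_k-F_k)=0$. By Corollary~\ref{C:apriori}, \eqref{emb} and \eqref{A2}, a
subsequence satisfies
\[
u_k\wto u\ \text{ in }W^{1,q}_0,\qquad
\nabla u_k\wto\nabla u\ \text{ in }L^p_\omega,\qquad
S_k\wto\overline S\ \text{ in }L^{p'}_\omega .
\]
The bound of Corollary~\ref{C:apriori} passes to $u$ by lower semicontinuity.
Since $m\le M(|f|+1)$, it gives \eqref{est2}. Together with \eqref{emb} and
$\|m\|_{L^q}\le c(d,q)\|h\|_{L^q}$ it also gives \eqref{est1}. As $L^{p'}_\omega$
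embeds in $L^1(\Omega)$, we have $\Div(\overline S-F)=0$ in the sense of
distributions. So we only have to show that $\overline S=S(\nabla u)$.

\emph{Convergence of the energies.} Put $G_k:=\nabla u_k-\nabla u$. We claim that
\begin{equation}\label{energy}
\langle S_k,G_k\rangle\to0 .
\end{equation}
Apply Proposition~\ref{P:R}(b) with $H=S_k-F_k$ and $v=u_k-u_l$, and let
$l\to\infty$. The operator $R$ is linear and bounded, hence weakly continuous, so
$\langle S_k-F_k,G_k+RG_k\rangle=0$. Since $F_k$ converges strongly and
$G_k+RG_k\wto0$, it follows that
\begin{equation}\label{id}
\langle S_k,G_k\rangle=-\langle S_k,RG_k\rangle+o(1).
\end{equation}
By \eqref{A3} we may define $a_k\ge0$ through
\[
\tfrac12C_1a_k^p:=(S_k-S(\nabla u))\cdot G_k .
\]
The sequence $a_k$ is bounded in $L^p_\omega$ by H\"older's inequality. Because
$S(\nabla u)\in L^{p'}_\omega$,
\begin{equation}\label{ak}
\tfrac12C_1\|a_k\|_{p,\omega}^p=\langle S_k,G_k\rangle+o(1).
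\end{equation}
Expanding the product and using \eqref{A1}, \eqref{A2} and Young's inequality, we
get
\[
(S(\xi)-S(\zeta))\cdot(\xi-\zeta)
\ge\tfrac12C_1\bigl(|\xi|^p-C(|\zeta|^p+C_3)\bigr)
\]
with some $C=C(C_1,C_2,p)\ge1$. Thus $|\nabla u_k|^p\le a_k^p+g^p$, where
$g:=(C|\nabla u|^p+CC_3)^{1/p}\in L^p_\omega$ does not depend on $k$.
Consequently
\[
|G_k|\le a_k+2g,\qquad |S_k|\le C_2a_k^{p-1}+b,
\]
where $b:=C_2g^{p-1}+C_3^{1/p'}\in L^{p'}_\omega$. From \eqref{ak}, \eqref{id} and
Proposition~\ref{P:R}(c) we now obtain
\begin{align*}
\tfrac12C_1\|a_k\|_{p,\omega}^p
&\le C_2\|a_k\|_{p,\omega}^{p-1}\|RG_k\|_{p,\omega}
+\langle b,|RG_k|\rangle+o(1)\\
&\le c_0\eps\,C_2\|a_k\|_{p,\omega}^p+o(1).
\end{align*}
By \eqref{eps0}, $c_0\eps C_2\le C_1/4$. Hence $\|a_k\|_{p,\omega}\to0$, and
\eqref{ak} gives \eqref{energy}.

\emph{Minty's argument.} Let $G\in L^p_\omega(\Omega;\RdN)$ and $t>0$. By
\eqref{A3} and \eqref{energy},
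\[
0\le\langle S_k-S(\nabla u-tG),\,G_k+tG\rangle
\longrightarrow t\,\langle\overline S-S(\nabla u-tG),\,G\rangle .
\]
Divide by $t$ and let $t\to0$. The continuity of $S(x,\cdot)$, \eqref{A2} and
dominated convergence give $\langle\overline S-S(\nabla u),G\rangle\ge0$. Since
$G$ is arbitrary and $\omega>0$ almost everywhere, $\overline S=S(\nabla u)$.
\end{proof}

\end{document}
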